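\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}
\newtheorem{construction}{Construction}

\title{Locality via Slope-Lifted Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A code has the $s$-Disjoint-Repair-Group Property ($s$-DRGP) if each of its symbols is determined by each of $s$ disjoint sets of other symbols. Frank-Fischer, Guruswami and Wootters asked for the least redundancy of such a code of length $N$. We study $s=N^\sigma$ with $\sigma>1/3$, where the strongest general bounds come from lifted multiplicity codes over large alphabets. We improve their exponent for every such $\sigma$ that is not of the form $1-1/m$, and our codes are binary and linear. For $1/3<\sigma<1/2$ the redundancy is $N^{0.415\ldots+0.754\ldots\sigma+o(1)}$, and for all $1/3<\sigma<1$ it is at most $N^{1-(1-\sigma)^2/(4\sigma)+o(1)}$. The construction is a lifted code in which every point stores a Reed--Muller codeword indexed by the slopes of the lines through it. We also show that the first exponent is optimal within a class of bivariate lifts that contains both our codes and every partial lift defined by a set of slopes.
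\end{abstract}

\section{Introduction}

A code has good \emph{locality} if a single symbol of a codeword can be rebuilt without access to most of the others. One way to measure this is to count how many times the symbol can be rebuilt from disjoint parts of the codeword. For a constant count, this is the \emph{availability} requirement of distributed storage. For a count proportional to the block length, it is the requirement on a constant-query locally correctable code (LCC). Frank-Fischer, Guruswami and Wootters~\cite{FGW17} proposed the range in between as a bridge from one subject to the other, and asked how much redundancy is needed there.

The intermediate range has since been attacked with several refinements of the lifted codes of Guo, Kopparty and Sudan~\cite{GKS13}. This paper gives a new refinement, aimed at the upper part of the range, where the number of repair groups is more than the cube root of the length.

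\paragraph{Contributions.}
\begin{enumerate}
\item \textbf{Smaller redundancy, over the binary alphabet.} For every $\sigma>1/3$ not of the form $1-1/m$, we construct binary linear codes with $N^\sigma$ disjoint repair groups whose redundancy is polynomially smaller than that of lifted multiplicity codes, even though the latter use large alphabets (Theorems~\ref{thm:main} and~\ref{thm:all}).

\item \textbf{A framework based on slope-lifted codes.} We let each point of a plane store a function of the slope, and we let each line check the values at its own slope. The redundancy of such a code can be bounded by splitting exponents into low and high binary digits.

\item \textbf{A matching lower bound for bivariate lifts.} For $1/3<\sigma<1/2$, our exponent cannot be improved by choosing another set of slopes, or another space of polynomials whose degree is less than half the number of slopes (Theorem~\ref{thm:lower}). This also limits the partial lifts of~\cite{FGW17}.
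\end{enumerate}

These results do not settle the question of~\cite{FGW17}. Our lower bound applies only to the class just described, and we do not improve on the classical codes at $\sigma=1/2$.

\subsection{Background and related work}

\begin{definition}
Let $\cC\subseteq\Sigma^N$. A set $S$ of coordinates is a \emph{repair group} for a coordinate $i\notin S$ if $c|_S$ determines $c_i$ for all $c\in\cC$. The code has the \emph{$s$-DRGP} if every coordinate has $s$ pairwise disjoint repair groups. Its \emph{redundancy} is $N-\log_{|\Sigma|}|\cC|$.
\end{definition}

\begin{question}[\cite{FGW17}]\label{q:main}
What is the least redundancy of a code of length $N$ with the $s$-DRGP?
\end{question}

A linear code with the $s$-DRGP is an $(s+1)$-server PIR code in the sense of~\cite{FVY15}, so upper bounds for Question~\ref{q:main} are also upper bounds on the storage overhead of private information retrieval. Let $r(N,s)$ be the least redundancy of a \emph{binary linear} code of length $N$ with the $s$-DRGP, and put
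\[
\rho(\sigma)=\limsup_{N\to\infty}\frac{\log r(N,\lceil N^\sigma\rceil)}{\log N}.
\]
Logarithms are to base $2$ throughout.

\paragraph{The $s$-DRGP when $s$ is small.}
Linear codes need redundancy $\Omega(\sqrt N)$ as soon as $s\ge2$~\cite{RV16,Woo16}, and $O(s\sqrt N)$ is achievable~\cite{FVY15}. At $s=N^{1/4}$, partially lifted codes achieve $N^{0.714}$~\cite{FGW17}, and the binary wedge-lifted codes of~\cite{HKLW21} achieve $N^{0.702}$.

\paragraph{The $s$-DRGP when $s$ is large.}
High-rate LCCs~\cite{KSY14,GKS13,KMRS17} give codes of rate close to $1$ with $s=N^{1-o(1)}$. For $s=N^{1-1/m}$, lifted Reed--Solomon codes give a polynomial saving in redundancy, whose size is known exactly. Let $R_m(q)$ be the rank over $\F_2$ of the incidence matrix between the points and the lines of $\F_q^m$. This is the redundancy of the lift of the parity-check code.

\begin{theorem}[\cite{HPPV20,HPPVY21}]\label{thm:hppv}
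For each $m\ge2$ there is a constant $0<\gamma_m\le-\log(1-2^{-m})$ such that $R_m(q)=\Theta(q^{m-\gamma_m})$ as $q$ ranges over the powers of $2$.
\end{theorem}

Here $2^{m-\gamma_m}$ is the largest eigenvalue of an explicit matrix. The first values are $\gamma_2=\log(4/3)\approx0.415$, $\gamma_3\approx0.145$ and $\gamma_4\approx0.042$. The upper bound in the theorem gives $m\gamma_m<1$ for all $m\geq 2$.

\paragraph{The $s$-DRGP when $s$ is intermediate.}
Asi and Yaakobi~\cite{AY19} obtained codes for all $\sigma$ from multiplicity codes. Lifting these~\cite{Wu15}, Li and Wootters~\cite{LW21} achieved redundancy $O(s^{0.585}\sqrt N)$ for $s\le\sqrt N$. Holzbaur, Polyanskaya, Polyanskii, Vorobyev and Yaakobi~\cite{HPPVY21} extended this to $m$ variables, obtaining the exponent
\begin{equation}\label{eq:lmc}
1-\frac1m+\frac{1-\gamma_m}{m-1}\,\sigma\qquad\text{for }0<\sigma\le1-\frac1m.
\end{equation}
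These are the closest predecessors of our codes. Their symbols are long vectors, and converting them to binary codes costs a polynomial factor. For $m=2$, for example, the binary exponent is about $0.75+0.085\sigma$ (see~\cite{LW21,HKLW21}). Table~\ref{tab:compare} compares~\eqref{eq:lmc} with our bounds.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
$\sigma=\log_N s$ & $0.35$ & $0.40$ & $0.45$ & $0.60$ & $0.70$\\
\hline\hline
Lifted multiplicity codes (large alphabet) & $0.705$ & $0.734$ & $0.763$ & $0.923$ & $0.973$\\
\hline
This paper (binary) & $0.679$ & $0.717$ & $0.755$ & $0.914$ & $0.968$\\
\hline
\end{tabular}
\caption{Redundancy exponents, rounded to three places.}
\label{tab:compare}
\end{table}

\subsection{Lifted codes, and our construction}

In the simplest lifted code, each point of a plane stores a field element, and the elements on every line sum to zero. The lines through a point are then disjoint repair groups for it. In characteristic $2$ the line checks are highly dependent, which keeps the redundancy small.

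Multiplicity codes~\cite{KSY14} suggest a way to store more at each point. A directional derivative is a polynomial in the direction, and a line needs only the derivative in its own direction. We keep this feature and discard the derivatives themselves: each point stores a polynomial in the slope, and each line checks the values at its own slope.

The cost of doing so is that one line no longer repairs a stored symbol. In a multiplicity code, a repair group contains enough lines to interpolate the entire polynomial, so the number of groups falls as the degree grows. We instead store the polynomial as separate field elements, and we choose it from a Reed--Muller code over a \emph{small subfield}. Each stored element can then be recovered from very few slopes, and almost no repair groups are lost. It remains to show that the line checks stay highly dependent, and for this we use the Frobenius map.

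\paragraph{Outline.}
Section~\ref{sec:overview} defines slope-lifted codes and states our theorems. Section~\ref{sec:framework} gives the construction and reduces its redundancy to the dimension of a single space of functions. Section~\ref{sec:inst} estimates this dimension in two settings and proves the lower bound.

\section{Technical Overview}\label{sec:overview}

\subsection{Notation and basic definitions}

All fields have characteristic $2$, and we use the convention $0^0=1$. For nonnegative integers $i$ and $e$, write $i\le_2e$ if every binary digit of $i$ is at most the corresponding digit of $e$. Write $i\wedge j=0$ if $i$ and $j$ have no nonzero binary digit in the same position. Since squaring is additive,
\begin{equation}\label{eq:lucas}
(X+Y)^e=\sum_{i\le_2e}X^iY^{e-i}.
\end{equation}
We use two standard facts about a field $\K$ with $Q$ elements. The monomials $z^e$ with $0\le e<Q$ form a basis for the functions $\K\to\K$. A polynomial of degree less than $Q-1$ sums to zero over $\K$.

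\subsection{Slope-lifted codes}

\begin{definition}\label{def:slope}
Let $\K$ be a finite field, let $A,\Lambda\subseteq\K$, and let $W$ be a $\K$-linear space of functions $\Lambda\to\K$, of dimension $B\ge1$. The \emph{slope-lifted code} $\cC(A,\Lambda,W)$ consists of all families $(f_P)_{P\in A\times\K}$ of elements of $W$ such that
\begin{equation}\label{eq:check}
\sum_{a\in A}f_{(a,\,\lambda a+\mu)}(\lambda)=0\qquad\text{for all }\lambda\in\Lambda\text{ and }\mu\in\K.
\end{equation}
Fix a set $I\subseteq\Lambda$ of size $B$ such that restriction to $I$ is injective on $W$. The coordinates of a codeword are the values $f_P(\nu)$ for $P\in A\times\K$ and $\nu\in I$. Thus the code is linear over $\K$ and has length $N=|A|\,|\K|\,B$.
\end{definition}

\begin{remark}[Partial lifts]\label{rem:partial}
Suppose that $A=\K$ and that $W$ consists of the constants. Then $\cC(A,\Lambda,W)$ is the partial lift of the parity-check code, in the sense of~\cite{FGW17}, with respect to the lines whose slope lies in $\Lambda$.
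\end{remark}

For our construction we take $\Lambda=\K$, and we regard $\K$ as a space of large constant dimension over a subfield $\F_q$. The space $W$ consists of functions that have low degree on every $\F_q$-line in $\K$. These functions involve only the low binary digits of an exponent. We split each parity check into a part using the low digits and a part using the high digits. On the low digits we make no attempt to find dependencies among the checks. On the high digits $W$ plays no role, so we find the same dependencies as in an ordinary lifted code. Moving the boundary between the two parts gives our main theorem.

\begin{theorem}\label{thm:main}
Let $m\ge2$ and $\frac{m-1}{2m-1}<\sigma<\frac{m-1}{m}$. Then
\[
\rho(\sigma)\le1-\frac{1-\gamma_m}{m-1}+\frac{m-(2m-1)\gamma_m}{(m-1)^2}\,\sigma.
\]
In particular, for $1/3<\sigma<1/2$,
\[
\rho(\sigma)\le\log\tfrac43+\sigma\log\tfrac{27}{16}.
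\]
\end{theorem}

A second choice of parameters gives one formula for the whole range.

\begin{theorem}\label{thm:all}
For every $1/3<\sigma<1$,
\[
\rho(\sigma)\le1-\frac{(1-\sigma)^2}{4\sigma}.
\]
\end{theorem}

\begin{remark}[Comparison with lifted multiplicity codes]
The exponent~\eqref{eq:lmc} exceeds the bound of Theorem~\ref{thm:main} by
\[
\frac{1-m\gamma_m}{(m-1)^2}\Big(1-\frac1m-\sigma\Big),
\]
which is positive throughout the range of that theorem. If instead $1/3<\sigma\le\frac{m-1}{2m-1}$, then $m\ge3$ and~\eqref{eq:lmc} exceeds $0.8$, whereas the case $m=2$ of Theorem~\ref{thm:main} gives less than $0.793$. So we improve on the best choice of $m$ in~\eqref{eq:lmc} whenever $\sigma>1/3$ is not of the form $1-1/m$. On two short intervals, one from $1/2$ to about $0.56$ and one from $2/3$ to about $0.67$, a shortened lifted Reed--Solomon code is better than both families.
\end{remark}

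Finally, we show that the case $m=2$ cannot be improved within a natural class. A repair group made of whole lines through a point uses at least one slope, so repair along lines provides at most $|\Lambda|$ disjoint groups.

\begin{theorem}\label{thm:lower}
Let $\alpha=\log(4/3)$. Let $|\K|=Q$, let $\Lambda\subseteq\K$ be any set of $t\ge2$ slopes, and let $W$ be any space of polynomials of degree less than $t/2$, of dimension $B\ge1$. Then $\cC(\K,\Lambda,W)$, which has length $N=Q^2B$, has redundancy at least
\[
\tfrac49\,Q\,t^{1-\alpha}B^{\alpha}\;\ge\;\tfrac49\,N^{\log(4/3)}\,t^{\log(27/16)}.
\]
\end{theorem}

The codes behind the case $m=2$ of Theorem~\ref{thm:main} satisfy these hypotheses (Remark~\ref{rem:class}). Hence $\log\frac43+\sigma\log\frac{27}{16}$ is the exact exponent of this class for $1/3<\sigma<1/2$. Taking $B=1$, we also see that every partial lift as in Remark~\ref{rem:partial} has redundancy $\Omega(t^{\log(3/2)}\sqrt N)$, however its $t$ slopes are chosen.

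\subsection{Discussion and open questions}

For unrestricted linear codes, the known lower bounds remain far from our upper bounds. The most visible gap is at $\sigma=1/2$. There Theorem~\ref{thm:lower} shows that no code in our class beats the classical exponent $\log_43$, so an improvement would need a different construction.

We do not know whether the degree hypothesis in Theorem~\ref{thm:lower} can be replaced by a hypothesis on the distance of $W$. We also have no analogue of that theorem for $m\ge3$.

Finally, for $\sigma=1-\delta$ with $\delta$ small, the saving in Theorem~\ref{thm:all} is of order $\delta^2$, as it is for multiplicity codes. Can it be made of order $\delta$?

\section{Framework}\label{sec:framework}

\subsection{Basic setup: the space of syndromes}

Like~\cite{LW21}, we bound the rank of the parity checks instead of listing codewords.

\begin{lemma}\label{lem:syndrome}
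The redundancy of $\cC(A,\Lambda,W)$ is the dimension of the following space of functions of $(\lambda,\mu)\in\Lambda\times\K$:
\[
V=\spn\big\{f(\lambda)\,(\mu+a\lambda)^e\;:\;f\in W,\ a\in A,\ 0\le e<|\K|\big\}.
\]
\end{lemma}

\begin{proof}
Consider the linear map that sends a family $(f_P)$ to the left side of~\eqref{eq:check}, viewed as a function of $(\lambda,\mu)$. Its domain has dimension $N$ and its kernel is the code, so the redundancy is the dimension of its image.

The family that equals $f$ at the point $(a,b)$ and zero elsewhere is sent to $f(\lambda)\,\one[\mu+a\lambda=b]$. These functions span the image. As $b$ varies, the indicators $\one[z=b]$ span the same space as the monomials $z^e$ with $0\le e<|\K|$.
\end{proof}

\subsection{Reed--Muller symbols}

Let $q$ be a power of $2$ and let $c\ge2$. For $1\le D\le q$, write
\[
\Delta_D=\Big\{\sum_{k=0}^{c-1}e_kq^k\;:\;0\le e_k<D\Big\}
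\]
for the set of $D^c$ integers below $q^c$ whose base-$q$ digits are all less than $D$.

\begin{construction}\label{cons}
Let $\K=\F_{q^c}$, and let $A\subseteq\K$ be an $\F_q$-subspace of dimension $d\ge1$. Let $D$ be a power of $2$ with $cD<q$, and put $E=q/D$. Let $W_D$ be the span of the functions $\lambda\mapsto\lambda^e$ with $e\in\Delta_D$. Our code is $\cC(A,\K,W_D)$. Its length is $N=q^{c+d}D^c$.
\end{construction}

\subsubsection{Repair groups}

\begin{lemma}\label{lem:repair}
The code of Construction~\ref{cons} has the $s$-DRGP for $s=\frac{q^c-1}{q-1}\ge q^{c-1}$, and each repair is a linear function of its group.
\end{lemma}

\begin{proof}
Let $\nu,v\in\K$ and $e\in\Delta_D$. For $\tau\in\F_q$ we have $\tau^q=\tau$, so
\[
(\nu+\tau v)^e=\prod_{k=0}^{c-1}\big(\nu^{q^k}+\tau v^{q^k}\big)^{e_k}.
\]
The right side is a polynomial in $\tau$ of degree at most $c(D-1)<q-1$, so it sums to zero over $\F_q$. Therefore
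\begin{equation}\label{eq:rm}
f(\nu)=\sum_{\tau\in\F_q^*}f(\nu+\tau v)\qquad\text{for all }f\in W_D.
\end{equation}

Now fix a coordinate $(P,\nu)$. For $\lambda\in\K$, let $L_\lambda$ be the set of points of $A\times\K$, other than $P$, on the line through $P$ with slope $\lambda$. The sets $L_\lambda$ are pairwise disjoint. Combining~\eqref{eq:rm} with~\eqref{eq:check}, every codeword satisfies
\[
f_P(\nu)=\sum_{\tau\in\F_q^*}\ \sum_{P'\in L_{\nu+\tau v}}f_{P'}(\nu+\tau v).
\]
Each value $f_{P'}(\lambda)$ is a linear combination of the coordinates stored at $P'$. So for each $v\neq0$, the set
\[
S_v=\Big(\bigcup_{\tau\in\F_q^*}L_{\nu+\tau v}\Big)\times I
\]
is a repair group for $(P,\nu)$. If $v$ and $v'$ lie in different cosets of $\F_q^*$ in $\K^*$, then $S_v$ and $S_{v'}$ use disjoint sets of slopes, and so they are disjoint. There are $(q^c-1)/(q-1)$ cosets.
\end{proof}

\subsubsection{Redundancy}

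Define a space of functions of $(\lambda,\mu)\in\K^2$ by
\[
H=\spn\big\{(\mu+a\lambda)^v\;:\;a\in A,\ v\in\Delta_E\big\}.
\]

\begin{lemma}\label{lem:split}
The code of Construction~\ref{cons} has redundancy at most $(2D^2)^c\cdot\dim H$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:syndrome}, we must bound the dimension of the span of the functions $\lambda^w(\mu+a\lambda)^e$ with $w\in\Delta_D$, $a\in A$ and $0\le e<q^c$. Dividing each base-$q$ digit of $e$ by $D$, write $e=u+Dv$ with $u\in\Delta_D$ and $v\in\Delta_E$. Then
\begin{equation}\label{eq:split}
\lambda^w(\mu+a\lambda)^e=\Big[\lambda^w(\mu+a\lambda)^u\Big]\cdot\Big[(\mu+a\lambda)^v\Big]^D.
\end{equation}
The first bracket equals
\[
\prod_{k=0}^{c-1}\big(\lambda^{q^k}\big)^{w_k}\big(\mu^{q^k}+a^{q^k}\lambda^{q^k}\big)^{u_k}.
\]
Whatever $a$ is, this lies in the span of the $(2D^2)^c$ monomials $\lambda^i\mu^j$ with $i\in\Delta_{2D}$ and $j\in\Delta_D$.

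The second bracket lies in $H$. Let $\psi_1,\dots,\psi_n$ be a basis of $H$. Since $D$ is a power of $2$, we have $(\sum_l\beta_l\psi_l)^D=\sum_l\beta_l^D\psi_l^D$ for all scalars $\beta_l$. Hence~\eqref{eq:split} lies in the span of the $(2D^2)^c\,n$ functions $\lambda^i\mu^j\psi_l^D$.
\end{proof}

\subsection{Binary codes of every length}

The next lemma collects two standard reductions. The first is a version of the trace argument used in~\cite{GKS13,HKLW21}.

\begin{lemma}\label{lem:binary}
Fix $n,\theta,\kappa>0$. Suppose that for all large integers $h$ there is a linear code over a field of size $2^{O(h)}$ that has length $\Theta(2^{nh})$, redundancy $O(2^{\kappa h})$, and $\Omega(2^{\theta h})$ disjoint linear repair groups for each coordinate. Then $\rho(\sigma)\le\kappa/n$ for all $\sigma<\theta/n$.
\end{lemma}

\begin{proof}
Let $\cC$ be one of these codes, over the field $\K$. A linear repair group $S$ for a coordinate $i$ gives a vector $u\in\cC^\perp$ with $u_i=1$ that is supported on $S\cup\{i\}$. Choose an $\F_2$-linear map $\pi:\K\to\F_2$ with $\pi(1)=1$, and apply it coordinatewise. Then $\pi(u)$ also has a $1$ in position $i$ and is supported on $S\cup\{i\}$. So the binary code $\pi(\cC^\perp)^\perp$ has the same repair groups as $\cC$. Its redundancy is at most $\log|\K|\cdot\dim\cC^\perp=O(h\,2^{\kappa h})$.

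Given a large $N$, choose $h$ so that the length lies between $N$ and $O(N)$. Shorten the binary code to length $N$, by keeping the codewords that vanish outside the first $N$ coordinates and deleting the other coordinates. This does not increase the redundancy, and what remains of each repair group is still a repair group. The result has $\Omega(N^{\theta/n})$ disjoint repair groups for each coordinate, and redundancy $O(N^{\kappa/n}\log N)$.
\end{proof}

\section{Instantiations}\label{sec:inst}

In Sections~\ref{sec:subfield} and~\ref{sec:subspace} we fix $c$, $d$ and a real number $0<x<1$. We set $q=2^h$ and $D=2^{\lfloor xh\rfloor}$, and we let $h\to\infty$. Then $cD<q$ for large $h$, and
\begin{equation}\label{eq:params}
D=\Theta(q^x),\qquad E=\Theta(q^{1-x}),\qquad N=\Theta(q^{c+d+cx}),\qquad s\ge q^{c-1}.
\end{equation}
Implied constants may depend on the fixed parameters.

\subsection{The case where $A$ is a subfield}\label{sec:subfield}

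Let $m\ge2$, let $c=(m-1)d$, and let $A=\F_{q^d}$. The set $A\times\K$ is then an $m$-dimensional space over $A$. We will see that $H$ is controlled by $d$ copies of an $m$-variate lifted code over a field of size about $E$.

Let $\overline\F$ be an algebraic closure of $\F_2$ containing $\K$. In the polynomial ring over $\overline\F$ with variables $X_1,\dots,X_{m-1},Y_1,\dots,Y_{m-1}$, define
\[
\cH_m(E)=\spn\Big\{\prod_{i=1}^{m-1}(Y_i+zX_i)^{v_i}\;:\;z\in\overline\F,\ 0\le v_i<E\Big\}.
\]

\begin{lemma}\label{lem:tensor}
$\dim H\le(\dim\cH_m(E))^d$.
\end{lemma}

\begin{proof}
For $a\in A$, the element $a^{q^k}$ depends only on $k$ modulo $d$. Grouping the digits of $v\in\Delta_E$ accordingly,
\[
(\mu+a\lambda)^v=\prod_{l=0}^{d-1}\ \prod_{\substack{0\le k<c\\ k\equiv l\ (\mathrm{mod}\ d)}}\big(\mu^{q^k}+a^{q^l}\lambda^{q^k}\big)^{v_k}.
\]
Let $H_l$ be the image of $\cH_m(E)$ under the substitution $X_i=\lambda^{q^{l+(i-1)d}}$, $Y_i=\mu^{q^{l+(i-1)d}}$. It does not depend on $a$ or $v$, and it contains the $l$-th inner product above (take $z=a^{q^l}$). So $H$ lies in the $\overline\F$-span of the products $\psi_0\cdots\psi_{d-1}$, where $\psi_l$ ranges over a basis of $H_l$. Extending scalars from $\K$ to $\overline\F$ does not change the dimension of $H$.
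\end{proof}

\begin{lemma}\label{lem:model}
$\dim\cH_m(E)=O(E^{m-\gamma_m})$.
\end{lemma}

\begin{proof}
Let $E'$ be the least power of $2$ with $E'\ge mE$. Each generator of $\cH_m(E)$ has degree less than $E'$ in $z$. By interpolation, the generators with $z\in\F_{E'}$ already span $\cH_m(E)$.

The generators also have degree less than $E'$ in each $X_i$ and each $Y_i$. So we may identify the elements of $\cH_m(E)$ with functions of $(X,Y)\in\F_{E'}^{m-1}\times\F_{E'}^{m-1}$. A generator with $z\in\F_{E'}$ is a function of the vector $Y+zX$ alone. It is therefore a linear combination of the indicators $\one[Y+zX=b]$ with $b\in\F_{E'}^{m-1}$.

Now regard $(X,Y)$ as the line $\{(z,Y+zX):z\in\F_{E'}\}$ in $\F_{E'}^m$. The indicator $\one[Y+zX=b]$ records whether this line contains the point $(z,b)$. So these indicators are the columns of a submatrix of the line--point incidence matrix, and they span a space of dimension at most $R_m(E')$. Theorem~\ref{thm:hppv} completes the proof.
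\end{proof}

\begin{remark}[The plane]
For $m=2$ we do not need Theorem~\ref{thm:hppv}. By~\eqref{eq:lucas}, $\cH_2(E)$ is spanned by monomials $X^iY^j$ with $i,j<E$ and $i\wedge j=0$. There are $3^{\log E}=E^{2-\log(4/3)}$ of these.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:split},~\ref{lem:tensor} and~\ref{lem:model}, the redundancy is $O(D^{2c}E^{d(m-\gamma_m)})$. By Lemma~\ref{lem:repair} and~\eqref{eq:params}, we may apply Lemma~\ref{lem:binary} with
\[
\frac nd=m+(m-1)x,\qquad \frac\theta d=m-1-\frac1d,\qquad \frac\kappa d=2(m-1)x+(1-x)(m-\gamma_m).
\]
Note that $(n-\kappa)/d=\gamma_m+(1-\gamma_m)x$.

Put $x_0=\frac1\sigma-\frac m{m-1}$, so that $\sigma=\frac{m-1}{m+(m-1)x_0}$. The hypothesis on $\sigma$ says exactly that $0<x_0<1$. For any $0<x<x_0$, we have $\theta/n>\sigma$ once $d$ is large enough. Hence
\[
\rho(\sigma)\le1-\frac{\gamma_m+(1-\gamma_m)x}{m+(m-1)x}.
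\]
Letting $x$ tend to $x_0$ gives
\[
\rho(\sigma)\le1-\frac{\sigma}{m-1}\big(\gamma_m+(1-\gamma_m)x_0\big)
=1-\frac{1-\gamma_m}{m-1}+\frac{m-(2m-1)\gamma_m}{(m-1)^2}\,\sigma.
\]
For $m=2$ this is $\gamma_2+(2-3\gamma_2)\sigma$, and $2-3\gamma_2=\log(27/16)$.
\end{proof}

\begin{remark}\label{rem:class}
For $m=2$ we have $A=\Lambda=\K$, so the number of slopes is $t=q^c$. Since $D<q/2$, every exponent in $\Delta_D$ is at most $(D-1)(q^c-1)/(q-1)<t/2$. So these codes satisfy the hypotheses of Theorem~\ref{thm:lower}.
\end{remark}

\subsection{The case where $A$ is any subspace}\label{sec:subspace}

If $A$ need not be a subfield, then the ratio $d/c$ can be any rational number in $(0,1]$. A simpler estimate is still available.

\begin{lemma}\label{lem:generic}
For every $A$ as in Construction~\ref{cons}, $\dim H\le E^c(cE)^d$.
\end{lemma}

\begin{proof}
Let $\omega_1,\dots,\omega_d$ be a basis of $A$ over $\F_q$, and write $a=\sum_l\tau_l\omega_l$ with $\tau_l\in\F_q$. Then $a^{q^k}=\sum_l\tau_l\omega_l^{q^k}$, so
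\[
(\mu+a\lambda)^v=\prod_{k=0}^{c-1}\Big(\mu^{q^k}+\lambda^{q^k}\sum_{l=1}^d\tau_l\omega_l^{q^k}\Big)^{v_k}.
\]
For fixed $v\in\Delta_E$, this is a polynomial in $\tau_1,\dots,\tau_d$ of total degree less than $cE$, whose coefficients are functions of $(\lambda,\mu)$. It has at most $(cE)^d$ coefficients, and they span all of its values. There are $E^c$ choices of $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By Lemmas~\ref{lem:split} and~\ref{lem:generic}, the redundancy is $O(D^{2c}E^{c+d})$. Writing $y=d/c$, we may apply Lemma~\ref{lem:binary} with
\[
\frac nc=1+x+y,\qquad\frac\theta c=1-\frac1c,\qquad\frac\kappa c=2x+(1+y)(1-x)=1+x+y-xy.
\]
Put $x_0=(1-\sigma)/(2\sigma)$, so that $\sigma=1/(1+2x_0)$. Since $1/3<\sigma<1$, we have $0<x_0<1$. Take a rational number $0<x<x_0$, and take $c$ and $d$ with $d/c=x$ and $c$ large enough that $\theta/n>\sigma$. Then $\rho(\sigma)\le1-x^2/(1+2x)$. Letting $x$ tend to $x_0$ gives
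\[
\rho(\sigma)\le1-\sigma x_0^2=1-\frac{(1-\sigma)^2}{4\sigma}.\qedhere
\]
\end{proof}

\subsection{Other choices of slopes and polynomials}

We now prove Theorem~\ref{thm:lower}. We first write the redundancy as a sum of dimensions of spaces of univariate functions. Passing to degrees then leaves a problem about sumsets of integers.

\begin{lemma}\label{lem:exact}
Let $|\K|=Q$. For $0\le j<Q$, let $V_j$ be the span of the functions $f(\lambda)\lambda^i$ on $\Lambda$, where $f\in W$, $0\le i<Q$ and $i\wedge j=0$. Then $\cC(\K,\Lambda,W)$ has redundancy $\sum_{j=0}^{Q-1}\dim V_j$.
\end{lemma}

\begin{proof}
By~\eqref{eq:lucas},
\[
f(\lambda)(\mu+a\lambda)^e=\sum_{i\le_2e}a^i\,f(\lambda)\lambda^i\mu^{e-i}.
\]
The functions $a\mapsto a^i$ with $0\le i<Q$ are linearly independent on $\K$. So as $a$ ranges over $\K$, the left sides span the same space as the individual terms $f(\lambda)\lambda^i\mu^{e-i}$.

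The pairs $(i,e-i)$ that occur for $e<Q$ are exactly the pairs $(i,j)$ with $i,j<Q$ and $i\wedge j=0$. Hence the space $V$ of Lemma~\ref{lem:syndrome} is $\sum_j\mu^jV_j$. This sum is direct, because the functions $\mu^j$ are linearly independent on $\K$.
\end{proof}

For a finite set $T$ of nonnegative integers, let $C_T=\{\sum_{k\in S}2^k:S\subseteq T\}$. The following inequality is proved by a digit-by-digit induction, in the spirit of the sumset inequalities for the cube of Woodall~\cite{Woo77} and of Hajela and Seymour~\cite{HS85}. Recall that $\alpha=\log(4/3)$.

\begin{lemma}\label{lem:sumset}
For every finite set $\Gamma\subseteq\Z$ and every $n\ge0$,
\[
\sum_{T\subseteq\{0,\dots,n-1\}}|\Gamma+C_T|\;\ge\;3^n\,|\Gamma|^\alpha.
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:twopoint}
3X^\alpha+Y^\alpha\ge3(X+Y)^\alpha\qquad\text{whenever }X\ge Y\ge0.
\end{equation}
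We may assume that $X=1$. With $w=Y^\alpha\in[0,1]$, the claim becomes $3+w\ge3(1+w^{1/\alpha})^\alpha$. The right side is $3$ times the $\ell_{1/\alpha}$ norm of the vector $(1,w)$, so it is convex in $w$. The left side is affine. The two sides agree at $w=0$, and they agree at $w=1$ because $3\cdot2^\alpha=4$. This proves~\eqref{eq:twopoint}.

We now use induction on $n$. The case $n=0$ says that $|\Gamma|\ge|\Gamma|^\alpha$, which holds for nonnegative integers. Let $n\ge1$, and split $\Gamma$ by parity as $\Gamma=2\Gamma_0\cup(2\Gamma_1+1)$, where $2\Gamma_i=\{2g:g\in\Gamma_i\}$. Translating $\Gamma$ by $1$ if necessary, assume that $|\Gamma_0|\ge|\Gamma_1|$.

Each $T'\subseteq\{0,\dots,n-2\}$ corresponds to two sets $T$, namely $T'+1$ and $\{0\}\cup(T'+1)$. For the first, $C_T=2C_{T'}$, and so
\[
|\Gamma+C_T|=|\Gamma_0+C_{T'}|+|\Gamma_1+C_{T'}|.
\]
For the second, $\Gamma+C_T$ contains $2(\Gamma_0+C_{T'})+\{0,1\}$, and so
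\[
|\Gamma+C_T|\ge2\,|\Gamma_0+C_{T'}|.
\]
Summing over $T'$ and applying the induction hypothesis, the total is at least $3^{n-1}(3|\Gamma_0|^\alpha+|\Gamma_1|^\alpha)$. By~\eqref{eq:twopoint}, this is at least $3^n|\Gamma|^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\Gamma$ be the set of degrees of the nonzero polynomials in $W$. Gaussian elimination shows that $|\Gamma|=B$. Choose $n\ge0$ with $t/4<2^n\le t/2$.

For $0\le j<Q$, let $T(j)$ be the set of positions $k<n$ at which the binary digit of $j$ is $0$. Every $i\in C_{T(j)}$ satisfies $i\wedge j=0$ and $i<2^n\le t/2$. So the polynomials $f(\lambda)\lambda^i$, with $f\in W$ and $i\in C_{T(j)}$, have degree less than $t$ and restrict to elements of $V_j$. Their degrees include every element of $\Gamma+C_{T(j)}$. Polynomials of distinct degrees less than $t$ are linearly independent as functions on $\Lambda$. Therefore
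\[
\dim V_j\ge|\Gamma+C_{T(j)}|.
\]

Each subset of $\{0,\dots,n-1\}$ equals $T(j)$ for exactly $Q/2^n$ values of $j$. By Lemmas~\ref{lem:exact} and~\ref{lem:sumset}, and since $3/2=2^{1-\alpha}$, the redundancy is at least
\[
\frac Q{2^n}\cdot3^nB^\alpha=Q\,(2^n)^{1-\alpha}B^\alpha\ge Q\,(t/4)^{1-\alpha}B^\alpha=\tfrac49\,Q\,t^{1-\alpha}B^\alpha.
\]
Finally, $QB^\alpha=N^\alpha Q^{1-2\alpha}\ge N^\alpha t^{1-2\alpha}$, because $t\le Q$ and $\alpha<1/2$. This gives the second bound, since $2-3\alpha=\log(27/16)$.
\end{proof}

\section{Conclusion}

Storing a Reed--Muller codeword at each point of a lifted code makes the code polynomially longer while keeping almost all of its repair groups, and the Frobenius map shows that the redundancy grows much more slowly than the length. This yields binary linear codes that improve on lifted multiplicity codes for every $\sigma>1/3$ not of the form $1-1/m$. For $1/3<\sigma<1/2$, the exponent $\log\frac43+\sigma\log\frac{27}{16}$ is the best possible for the bivariate lifts covered by Theorem~\ref{thm:lower}. Whether other codes can do better in that range remains open.

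\end{document}
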